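# THE DIRICHLET PROBLEM FOR ELLIPTIC CONES WITHOUT STRICT BOUNDARY CONVEXITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson solved the Dirichlet problem for an elliptic cone $\mathcal P^+$ on domains with strictly $\mathcal P^+$-convex boundary. We replace strict convexity by necessary and sufficient conditions. For the calibrated, Lagrangian, $p$-convex and Hessian examples of their paper, Hölder data have Hölder solutions exactly when the boundary is $\mathcal P^+$-convex and of finite type. On a real analytic $\mathcal P^+$-convex boundary the only obstruction is a generalized minimal submanifold. This obstruction never occurs for the real Hessian equations, but it does occur for a unitarily invariant family of 4-planes in $\mathbf C^4$.

**TABLE OF CONTENTS**

1. Introduction.
2. Barriers and Weights.
3. Bounded Exhaustions and $\mathcal P^+$-Convex Boundaries.
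4. The Dirichlet Problem – Continuous Solutions.
5. $\mathcal P_+$-Minimal Submanifolds and Finite Type.
6. The Dirichlet Problem – Hölder Solutions.
7. Real Analytic Boundaries.
8. The Hessian Equations.
9. A Counterexample.

## 1. Introduction.

Let $\mathcal P^+\subset{\rm Sym}^2(\mathbf R^n)$ be an elliptic cone, that is, a closed convex cone whose polar $\mathcal P_+$ has only positive definite matrices in its relative interior. Let $\Omega$ be a smoothly bounded domain. Call the Dirichlet problem *solvable* if each $\varphi\in C(\partial\Omega)$ extends to a function $u\in C(\overline\Omega)$ which is $\mathcal P^+$-partially pluriharmonic on $\Omega$ (the weak form of ${\rm Hess}\,u\in\partial\mathcal P^+$). Call it *Hölder solvable* if, moreover, $u$ is Hölder continuous on $\overline\Omega$ whenever $\varphi$ is Hölder continuous.

Harvey and Lawson [HL₁, Theorems 7.1 and 8.1] proved that solutions are unique, and that the problem is solvable if $\partial\Omega$ is strictly $\mathcal P^+$-convex. Their later existence theorems [HL₂], [HL₃] also assume strictness. Our purpose is to determine what is actually required of $\Omega$.

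We say that $\Omega$ is *hyperconvex* if some negative $\psi\in{\rm PSH}(\Omega)$ tends to $0$ at $\partial\Omega$. It is *Hölder hyperconvex* if one can also arrange $\psi\ge-C\,{\rm dist}(\cdot,\partial\Omega)^\gamma$ with $\gamma>0$.

A cone will be called *standard* if it is a Hessian cone $\mathcal P^+(\sigma_k)$, or if it is
$$\mathcal P^+(G)=\{H:{\rm tr}_\xi H\ge0\ \text{ for all }\xi\in G\}$$
for a compact set $G\subset G(p,\mathbf R^n)$ invariant under a closed subgroup of ${\rm O}(n)$ which is transitive on the unit sphere. Apart from horizontal convexity, all fourteen examples in [HL₁, §10] are standard and semialgebraic. They include the quaternionic, Lagrangian, special Lagrangian, associative, coassociative and Cayley geometries. For standard cones both kinds of hyperconvexity are equivalent to (weak) $\mathcal P^+$-convexity of $\partial\Omega$ (Proposition 3.2).

The first result holds for every elliptic cone. The *balanced measures* in it (§4) are modelled on Green's measures of minimal $G$-submanifolds.

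**THEOREM 4.3.** *The Dirichlet problem is solvable if and only if $\Omega$ is hyperconvex and $\partial\Omega$ carries no non-zero balanced measure.*

The main work is to turn this into geometry. A submanifold $S$ is *$\mathcal P_+$-minimal* if at each point some non-zero $A\in\mathcal P_+$ is tangent to $S$ and annihilates its second fundamental form. The boundary has *type $\le m$* if each of its submanifolds of small radius $r$ fails to be $\mathcal P_+$-minimal by at least $r^m$ (Definition 5.2).

**THEOREM 6.1.** *Suppose $\mathcal P^+$ is semialgebraic. The Dirichlet problem is Hölder solvable if and only if $\Omega$ is Hölder hyperconvex and $\partial\Omega$ has finite type.*

*If $\mathcal P^+$ is also standard, the condition is that $\partial\Omega$ be $\mathcal P^+$-convex and of finite type. If the type is $\le m$, data in $C^{0,s}(\partial\Omega)$, $0<s\le1$, then have solutions in $C^{0,\alpha s}(\overline\Omega)$, where $\alpha>0$ depends only on $\mathcal P^+$ and $m$.*

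**THEOREM 7.1.** *Suppose $\mathcal P^+$ is semialgebraic and $\partial\Omega$ is real analytic. The Dirichlet problem is solvable if and only if $\Omega$ is hyperconvex and $\partial\Omega$ contains no $\mathcal P_+$-minimal submanifold. If $\mathcal P^+$ is standard, the problem is then Hölder solvable.*

A compact real analytic set contains no complex curve [DF₂]. One therefore hopes that, for real analytic boundaries, the word "strictly" can simply be deleted from the theorem of Harvey and Lawson. This is true for the Hessian equations and false in general.

**THEOREM 8.1.** *Let $\mathcal P^+$ be $\mathcal P^+(\sigma_k)$ with $1\le k\le n$, or $\mathcal P^+(G(p,\mathbf R^n))$ with $p\ge n-2$. If $\partial\Omega$ is real analytic, the Dirichlet problem is solvable if and only if $\partial\Omega$ is $\mathcal P^+$-convex. It is then Hölder solvable.*

**THEOREM 9.1.** *There are a compact semialgebraic ${\rm U}(4)$-invariant set $G\subset G(4,\mathbf R^8)$ and a domain bounded by a smooth $\mathcal P^+(G)$-convex quartic on which the Dirichlet problem is not solvable.*

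The model for these results is complex analysis. There Theorem 4.3 is a dual form of Sibony's theory of B-regular domains [S] and of Catlin's property (P) [C₂]. Catlin constructed weights with large Hessians on pseudoconvex boundaries of finite D'Angelo type [C₃], and measured type by families of small complex discs [C₁]. Hölder solutions on weakly pseudoconvex domains were obtained by Li [L], Ha and Khanh [HK], and Banik and Bharali [BB]. Abstract criteria, by barriers or Jensen measures, are known for the complex and real Hessian equations [ACH], [Ge]. Birindelli, Galise and Ishii [BGI] treated the truncated Laplacians on domains which are convex in the ordinary sense.

The principal new step here is Proposition 6.2, an analogue of Catlin's weight theorem for every semialgebraic elliptic cone. Holomorphic curves and the multitype are not available, and we argue by duality.

Two questions remain. Our exponent $\alpha$ is not explicit. Also, we do not decide whether Theorem 8.1 extends to the remaining examples of [HL₁], such as $G(p,\mathbf R^n)$ with $2\le p\le n-3$.

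**Conventions:**

1. We take $n\ge2$ and set $\mathcal B=\{A\in\mathcal P_+:{\rm tr}\,A=1\}$ and
$$\Delta_Af=\langle A,{\rm Hess}\,f\rangle,\qquad |v|_A^2=\langle Av,v\rangle,\qquad F(H)=\min_{A\in\mathcal B}\langle A,H\rangle .$$

2. The domain $\Omega$ is bounded with $C^\infty$ boundary, and $d={\rm dist}(\cdot,\partial\Omega)$ on $\mathbf R^n$. We fix a global smooth defining function $\rho$ which is the signed distance near $\partial\Omega$ and is constant near infinity. On $\partial\Omega$ put $\nu=\nabla\rho$, and let $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ be the tangential eigenvalues of ${\rm Hess}\,\rho$. The boundary is *$\mathcal P^+$-convex* if $\Delta_A\rho\ge0$ whenever $A\in\mathcal B$ and $A\nu=0$.

3. From [HL₁, §§4–7] we use that ${\rm PSH}$ is a convex cone, closed under convolution, maxima and regularized upper envelopes. We also use the maximum principle, the viscosity property, and the comparison principle (Theorems 7.8 and A.3 there).

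## 2. Barriers and Weights.

This section adapts arguments from the complex case (cf. [S]).

**DEFINITION 2.1.** A *barrier* is a function $w$ on $\Omega$ which tends to $0$ at $\partial\Omega$ and satisfies $w-\frac12|x|^2\in{\rm PSH}(\Omega)$.

The maximum principle for $w-\frac12|\cdot-x|^2$ gives $w(x)\le-\frac12d(x)^2$. So a domain with a barrier is hyperconvex.

**LEMMA 2.2.** *The Dirichlet problem is solvable if and only if there is a barrier. It is Hölder solvable if and only if there is a barrier with $w\ge-Cd^\beta$ for some $\beta\in(0,1]$. In that case data in $C^{0,s}$ have solutions in $C^{0,\beta s/2}(\overline\Omega)$.*

**Proof.** For necessity take $w=u+\frac12|x|^2$, where $u$ is the solution with data $-\frac12|x|^2$.

Conversely, extend $\varphi$ to $\mathbf R^n$, and let $\varphi_\tau$ be its mollification at scale $\tau$. Suppose $|\varphi-\varphi_\tau|\le b$ and $|{\rm Hess}\,\varphi_\tau|\le K$ on $\overline\Omega$. Then $\pm\varphi_\tau+Kw\in{\rm PSH}(\Omega)$. Hence $\varphi_\tau+Kw-b$ lies in the Perron family of $\varphi$, and every member $v$ of that family satisfies $v-\varphi_\tau+Kw\le b$. The Perron function $u$ therefore satisfies
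$$|u-\varphi|\le2b+K|w|.\tag{2.1}$$
Thus $u$ attains the values $\varphi$ continuously. This is the conclusion of [HL₁, Lemma 8.3], the only step of the existence proof there which uses boundary convexity. So $u$ is the solution.

If $\varphi\in C^{0,s}$, we may take $b=C\tau^s$ and $K=C\tau^{s-2}$. With $\tau=d^{\beta/2}$, (2.1) gives $|u-\varphi|\le Cd^{\beta s/2}$. Hence $u(x+y)-u(x)\le C|y|^{\beta s/2}$ on the boundary of $\overline\Omega\cap(\overline\Omega-y)$. By comparison the same holds inside. ∎

**DEFINITION 2.3.** For $\delta\ge0$ set
$$\omega(\delta)=\inf\big\{\sup|h|\ :\ h\in C_{\rm cpt}^\infty(\mathbf R^n),\ \ F({\rm Hess}\,h)\ge1\text{ on }\{d\le\delta\}\big\}.$$

By continuity $\omega(\delta)$ decreases to $\omega(0)$ as $\delta\to0$. By the maximum principle $\omega(\delta)>0$ for $\delta>0$.

**PROPOSITION 2.4.**

a) *The Dirichlet problem is solvable if and only if $\Omega$ is hyperconvex and $\omega(0)=0$.*

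b) *It is Hölder solvable if and only if $\Omega$ is Hölder hyperconvex, with exponent $\gamma\le1$ say, and $\omega(\delta)=O(\delta^\epsilon)$ for some $\epsilon\in(0,1]$. One can then take $\beta=\gamma\epsilon/2$ in Lemma 2.2.*

**Proof.** Let $w$ be a barrier. Cover $\partial\Omega$ by finitely many small balls $U_i$, with unit vectors $v_i$ such that $\langle\nabla\rho,v_i\rangle\le-\frac12$ near $\overline U_i$. Choose $\chi_i\in C_{\rm cpt}^\infty(U_i)$ with $\sum\chi_i^2=1$ near $\partial\Omega$.

For small $\delta$ let $w_i$ be the mollification of $w(\cdot+8\delta v_i)$ at scale $\delta$, and let $b=\sup_{d\le11\delta}|w|$. On $U_i\cap\{d<2\delta\}$ the function $w_i$ is smooth, $-b\le w_i\le0$, and $\Delta_Aw_i\ge1$ for all $A\in\mathcal B$. Completing a square, we find
$$\Delta_A\big(b\chi_i^2e^{w_i/b}\big)\ge e^{w_i/b}\Big(\chi_i^2+\frac{\chi_i^2}b|\nabla w_i|_A^2+4\chi_i\langle A\nabla\chi_i,\nabla w_i\rangle-Cb\Big)\ge\frac{\chi_i^2}3-C'b .$$
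Sum over $i$ and cut off outside $\{d\le\delta\}$. This gives $\omega(\delta)\le4b$ for small $\delta$, which proves necessity in a) and b).

Now let $\psi$ be as in the definition of hyperconvexity. It is $\Delta_A$-subharmonic for some $A>0$, so Hopf's lemma gives $\psi\le-cd$. Put $R=\sup_\Omega\frac12|x|^2$. For $0<\delta\le1$ take $h$ as in Definition 2.3 with $|h|\le2\omega(\delta)$, and set
$$v_\delta=\max\Big\{h-2\omega(\delta)+\frac{2R}{c\delta}\psi,\ \ \tfrac12|x|^2-R\Big\}\qquad\text{on }\Omega\cap\{d<\delta\}.$$
The second entry dominates where $d\ge\delta/2$, and we use it to extend $v_\delta$ to $\Omega$. Then $w=(\sup_\delta v_\delta)^*$ satisfies $w\le0$ and $w-\frac12|x|^2\in{\rm PSH}(\Omega)$. Moreover
$$w\ge-4\omega(\delta)+C\psi/\delta\qquad\text{where }d<\delta .$$
If $\omega(0)=0$, then $w$ is a barrier. For b) take $\delta=d^{\gamma/2}$. ∎

## 3. Bounded Exhaustions and $\mathcal P^+$-Convex Boundaries.

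In this section $\mathcal P^+$ is standard.

Write $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$, so that $\mathcal P^+(\sigma_k)$ consists of the forms with eigenvalues in $\overline\Gamma_k$. Deleting one entry of a vector in $\Gamma_k$ leaves a vector in $\Gamma_{k-1}$ (see [CNS]). Hence $(\kappa,C)\in\Gamma_k$ for large $C$ if and only if $\kappa\in\Gamma_{k-1}$. By [HL₁, (12.9)] and the bipolar theorem it follows, for this cone and any hyperplane $T$, that
$$\mathcal P_+\cap{\rm Sym}^2(T)\ \text{ is the polar of }\ \overline\Gamma_{k-1}\subset{\rm Sym}^2(T).\tag{3.1}$$
In particular, boundary convexity means $\kappa\in\overline\Gamma_{k-1}$.

**LEMMA 3.1.** *If $\partial\Omega$ is $\mathcal P^+$-convex, then $\Delta_A\rho\ge-C(|\nabla\rho|_A+|\rho|)$ on $\overline\Omega$ for all $A\in\mathcal B$.*

**Proof.** Both $\Delta_A\rho$ and $|\nabla\rho|_A$ are Lipschitz in $x$, uniformly in $A$. So it suffices to work on $\partial\Omega$.

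In the geometric case let $\xi\in G$ and $a=|P_\xi\nu|$. If $a\le\frac12$, there is a unit vector $\nu'\perp\xi$ with $|\nu-\nu'|\le2a$. The orbit maps of the group onto the sphere are submersions, so some group element $g$ has $g\nu'=\nu$ and $|g-I|\le Ca$. Since $g\xi\in G$ is tangential, ${\rm tr}_\xi{\rm Hess}\,\rho\ge-Ca$. For $a>\frac12$ this is trivial. Each $A\in\mathcal B$ is a convex combination of the forms $P_\xi/p$, so the Cauchy–Schwarz inequality finishes this case.

The cones of $\sigma_1$ and $\sigma_n$ are geometric, so consider $\sigma_k$ with $1<k<n$. The polynomial $q(t)=\sigma_k(\kappa_1+t,\dots,\kappa_{n-1}+t)$ has only real roots, and $q'(t)=(n-k)\sigma_{k-1}(\kappa+t)>0$ for $t>0$. Hence
$$\frac q{q'}=\frac tk+b-\sum_i\frac{c_i}{t-t_i},\qquad t_i\le0,\quad c_i\ge0 .$$
Expansion at infinity shows that $b$ and $\sum c_i$ are polynomials in $\kappa$. So $q/q'\ge-C/t$ for $0<t\le1$, uniformly on $\partial\Omega$. It follows that ${\rm Hess}\,\rho+tI+(C'/t)\,\nu\otimes\nu\in\mathcal P^+$. That is, $\Delta_A\rho\ge-t-C'|\nu|_A^2/t$. Let $t\to|\nu|_A$. ∎

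The first implication below uses the construction of Diederich and Fornæss [DF₁]. For $G(p,\mathbf R^n)$ see also [Fo].

**PROPOSITION 3.2.** *The following are equivalent.*

1) *$\partial\Omega$ is $\mathcal P^+$-convex.*

2) *$\Omega$ is Hölder hyperconvex, with $\psi$ smooth in $\Omega$.*

3) *$\Omega$ is hyperconvex.*

*If these hold and $\omega(0)=0$, then $\Omega$ is Hölder hyperconvex with exponent $\frac14$.*

**Proof.** Assume 1), and put $X=|\nabla\rho|_A/|\rho|$. By Lemma 3.1,
$$\Delta_A(-\log(-\rho))\ge X^2-CX-C\ge\tfrac12X^2-C_0$$
with $C_0>0$. Let $v=-\log(-\rho)+\lambda$. The function $\psi=-e^{-\gamma v}$ is plurisubharmonic where $\Delta_Av\ge\gamma|\nabla v|_A^2$ for all $A\in\mathcal B$. For $\gamma\le\frac14$ this follows from
$$\Delta_A\lambda\ge C_0+2\gamma|\nabla\lambda|_A^2.\tag{3.2}$$
Taking $\lambda=C_0|x|^2$ and $\gamma$ small proves 2).

If $\omega(0)=0$, take $h$ with $F({\rm Hess}\,h)\ge1$ near $\partial\Omega$ and $|h|\le b$, and put $\lambda=e^{h/b-1}$. Then $\Delta_A\lambda\ge e^{-2}/b+|\nabla\lambda|_A^2$ near $\partial\Omega$. For small $b$ this gives (3.2) there with $\gamma=\frac14$. Extend $\psi$ inward by taking its maximum with a negative constant close to $0$.

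Clearly 2) implies 3). Assume 3), and suppose $\Delta_A\rho(x_0)<0$ for some $A\in\mathcal B$ tangential at $x_0\in\partial\Omega$. Put $f=\rho+\tau|x-x_0|^2$ with $\tau>0$ small. Rotating $A$ by group elements near $I$, we find for each $x$ in a small ball $B$ about $x_0$ an $A_x\in\mathcal B$ with
$$A_x\nabla f(x)=0\qquad\text{and}\qquad\Delta_{A_x}f(x)<0.$$
Now $\psi$ has a negative maximum on $\{f\le0\}\cap\partial B$, and it tends to $0$ at $x_0$. So for small $b>0$ the function $\psi+b\log(-f)$ has a local maximum at some $x\in\{f<0\}\cap B$. The viscosity property gives $0\le\Delta_{A_x}(-\log(-f))=\Delta_{A_x}f/|f|$ at $x$, a contradiction. ∎

## 4. The Dirichlet Problem – Continuous Solutions.

Here $\mathcal P^+$ is any elliptic cone.

**DEFINITION 4.1.** A finite positive measure $\mu$ on $\mathbf R^n\times\mathcal B$ is *balanced* if
$$\int\Delta_Ah(x)\,d\mu(x,A)\le\sup|h|\qquad\text{for all }h\in C_{\rm cpt}^\infty(\mathbf R^n).$$
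We write $\mu(E)$ for $\mu(E\times\mathcal B)$, and say that $E$ *carries* $\mu$ if $\mu(\mathbf R^n\setminus E)=0$.

**LEMMA 4.2.** *The largest mass of a balanced measure carried by $K=\{d\le\delta\}$ is $\omega(\delta)$.*

**Proof.** Testing with the functions of Definition 2.3 shows that the mass is at most $\omega=\omega(\delta)$. Suppose $\omega>0$. In $C(K\times\mathcal B)$, the convex set of functions $\Delta_Ah(x)$ with $\sup|h|<\omega$ does not meet the open convex set $\{g>1\}$. A separating functional is bounded below on the second set, so it is positive. Normalize it to a probability measure $\mu_0$. Then $\int\Delta_Ah\,d\mu_0\le1$ whenever $\sup|h|<\omega$, so $\omega\mu_0$ is balanced. ∎

**THEOREM 4.3.** *The Dirichlet problem is solvable if and only if $\Omega$ is hyperconvex and $\partial\Omega$ carries no non-zero balanced measure.*

**Proof.** Combine Proposition 2.4 a) with Lemma 4.2 for $\delta=0$. ∎

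## 5. $\mathcal P_+$-Minimal Submanifolds and Finite Type.

Let $S\subset\mathbf R^n$ be a non-empty smooth submanifold without boundary, not necessarily closed. At $x\in S$ let $P$ and $Q$ be the tangent and normal projections. Let $II$ be the second fundamental form, and define the normal vector $II(A)=\sum A_{ij}\,II(Pe_i,Pe_j)$.

**DEFINITION 5.1.** The *defect* of $S$ at $x$ is
$${\rm def}_xS=\min_{A\in\mathcal B}\big(|AQ|+|II(A)|\big).$$
If the defect vanishes identically, $S$ is *$\mathcal P_+$-minimal*.

For $G\subset G(p,\mathbf R^n)$, the $p$-dimensional $\mathcal P_+(G)$-minimal submanifolds are the minimal $G$-submanifolds. There are others of larger dimension.

**DEFINITION 5.2.** The boundary has *type $\le m$* if there is $r_0>0$ with the following property. Whenever $r<r_0$ and $S\subset\partial\Omega$ is a closed submanifold of an open ball of radius $r$ passing through its center, one has $\sup_x{\rm def}_xS\ge r^m$. The boundary has *finite type* if this holds for some $m$.

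**EXAMPLE 5.3.** Let $G=G(n-1,\mathbf R^n)$. Each $A\in\mathcal B$ satisfies $A\le I/(n-1)$. So the defect of a submanifold of dimension $\le n-2$ is bounded below, and the defect of $\partial\Omega$ is comparable to the absolute value of its mean curvature. Finite type therefore means that the mean curvature has no zero of infinite order.

We need two formulas. If $f$ vanishes on $S$, then
$$\langle PAP,{\rm Hess}\,f\rangle=-\langle\nabla f,II(A)\rangle.\tag{5.1}$$
If $f|_S$ merely has a local maximum at $x$, then (5.1) holds at $x$ with $\le$. Since $|A-PAP|\le2|AQ|$, at such a point
$$F({\rm Hess}\,f)\le2\big(|\nabla f|+|{\rm Hess}\,f|\big)\,{\rm def}_xS.\tag{5.2}$$

For a map $\Phi=(f_1,\dots,f_c)$ set
$$D_\Phi(x)=\min_{A\in\mathcal B}\sum_i\big(|\nabla f_i|_A^2+|\Delta_Af_i|\big).$$
Suppose $\Phi$ vanishes on $S$ and the $\nabla f_i$ span the normal space. From (5.1) and $|AQ|^2\le\langle A,Q\rangle$ we get
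$${\rm def}_xS\le C\,D_\Phi(x)^{1/2}.\tag{5.3}$$
Here $C$ depends only on bounds for the 2-jet of $\Phi$ and for the inverse of $d\Phi$ on the normal space.

**PROPOSITION 5.4.**

a) *If $\omega(0)=0$, then $\partial\Omega$ contains no $\mathcal P_+$-minimal submanifold.*

b) *If $\omega(\delta)=O(\delta^\epsilon)$ for some $\epsilon>0$, then $\partial\Omega$ has finite type.*

**Proof.** Let $S\subset\partial\Omega$ be closed in $B(x_0,r)$ with $x_0\in S$. Suppose $\sup|h|<r^2/8$ and $F({\rm Hess}\,h)\ge1$ on $\partial\Omega$. Then $f=h-\frac14|x-x_0|^2$ attains its maximum on $S$, and there $F({\rm Hess}\,f)\ge\frac12$. So (5.2) proves a).

For b) take $\delta=r^{3/\epsilon}$, and mollify at scale $\delta$ a nearly optimal function from Definition 2.3. For small $r$ the result is an $h$ as above whose first two derivatives are $O(\delta^{-2})$. By (5.2) the defect is at least $cr^{6/\epsilon}$ somewhere on $S$. ∎

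## 6. The Dirichlet Problem – Hölder Solutions.

From now on $\mathcal P^+$ is semialgebraic. Then so is $\mathcal B$.

**THEOREM 6.1.** *The Dirichlet problem is Hölder solvable if and only if $\Omega$ is Hölder hyperconvex and $\partial\Omega$ has finite type. For a standard cone, Hölder hyperconvexity can be replaced by $\mathcal P^+$-convexity of $\partial\Omega$. In that case, if the type is $\le m$, data in $C^{0,s}$ have solutions in $C^{0,\alpha s}(\overline\Omega)$ with $\alpha=\alpha(\mathcal P^+,m)>0$.*

This follows, with $\alpha=\epsilon/16$, from Propositions 2.4, 3.2, 5.4 and the next result, in which no convexity is assumed.

**PROPOSITION 6.2.** *For each $m$ there is $\epsilon=\epsilon(\mathcal P^+,m)\in(0,1]$ such that $\omega(\delta)=O(\delta^\epsilon)$ for every boundary of type $\le m$.*

If the estimate fails, balanced measures of substantial mass lie very close to the boundary. We shall take a submanifold of least dimension near which they concentrate, and show that it is almost $\mathcal P_+$-minimal. The descent in dimension is in the spirit of [DF₂], [C₂] and the Levi core [DM]. The null functions below play the role of Kohn's multipliers [K].

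**Windows.** Let $\Omega_j$, $j=1,2,\dots$, be domains with $\omega_j(\delta)\ne O(\delta^{1/j})$. For each $j$ there are arbitrarily small $\eta_j>0$ with $\omega_j(\eta_j^j)\ge\eta_j$. Choose one so small that
$$j+{\rm diam}\,\Omega_j+\|\rho_j\|_{C^j}\le1/\eta_j$$
and $\rho_j$ is the signed distance on $\{d_j\le2\eta_j\}$. By Lemma 4.2, the set $\{d_j\le\eta_j^j\}$ carries a balanced measure $\mu_j$ of mass $\eta_j$.

Fix a non-principal ultrafilter on the indices. We suppress $j$, and each assertion is understood to hold for a set of indices in the ultrafilter. Constants $C$ and integers $N,\ell$ do not depend on $j$. A number $a\ge0$ is *negligible* if $a\le\eta^N$ for every $N$, and *appreciable* otherwise. It is *moderate* if $a\le\eta^{-N}$ for some $N$.

A *window* is an open ball $W$ of appreciable radius $r\le\eta$ such that $\mu(\frac12W)$ is appreciable. Here $tW$ is the concentric ball of radius $tr$. A *subwindow* is a window contained in $tW$ for some constant $t<1$. A function $f$ on $W$ is *null* if $\int_{tW}|f|\,d\mu$ is negligible for every constant $t<1$. Null functions remain null on subwindows.

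The set $\{d_j\le\eta_j^j\}$ is covered by a moderate number of balls of radius $\eta/2$ centered in it. So there is a window $W_0$ of radius $\eta$ centered in this set. On $W_0$ the functions $d$ and $\rho$ are null, and $|\nabla\rho|=1$.

**LEMMA 6.3.** *Let $W$ be a window.*

a) *If $E\subset tW$ has appreciable measure, $t<1$ is constant, and $s$ is appreciable, then there is a subwindow of radius $\le s$ centered in $E$.*

b) *If $f$ has moderate supremum and Lipschitz norms and is not null, then $\inf|f|$ is appreciable on some subwindow.*

c) *If $f$ is null, then $\sup_E|f|$ is negligible for some $E\subset\frac12W$ of appreciable measure.*

**Proof.** For a), cover $E$ by a moderate number of balls of radius $\frac12\min(s,\eta r)$ centered in $E$, and double the one of largest measure.

For b), suppose $\int_{tW}|f|\,d\mu\ge2a$ with $a$ appreciable. The total mass is at most $1$, so $tW\cap\{|f|\ge a\}$ has measure at least $a/\sup|f|$. Apply a) with $s$ a high power of $\eta$.

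Part c) is Chebyshev's inequality. ∎

The next lemma is the only place where we use that $\mu$ is balanced.

**LEMMA 6.4.** *If $\Phi=(f_1,\dots,f_c)$ is null on $W$ and has moderate $C^3$-norm, then $D_\Phi$ is null.*

**Proof.** Suppose not. By Lemma 6.3 b) we may assume that $D_\Phi\ge2a$ on $W$ with $a$ appreciable. Put $X^2=\sum|\nabla f_i|_A^2$. Pass to a subwindow of radius at most a high power of $\eta$, and apply the minimax theorem at its center. Since the $C^3$-norm is moderate, we obtain $t_i\in[-1,1]$ such that, on the new $W$,
$$X^2+\sum t_i\Delta_Af_i\ge a\qquad\text{for all }A\in\mathcal B .$$

Choose $\chi\in C_{\rm cpt}^\infty(\frac34W)$ with moderate $C^2$-norm, $0\le\chi\le1$, and $\chi=1$ on $\frac12W$. Fix $\theta\in C_{\rm cpt}^\infty(\mathbf R)$ with $\theta(s)=s$ for $|s|\le1$. Let $\tau=\eta^N$, and set
$$\tilde f_i=\tau^2\theta(f_i/\tau^2),\qquad g=\sum_i\big(t_i\tilde f_i+\tau^{-1}\tilde f_i^{\,2}\big).$$
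Then $|g|\le C\tau^2$. Let $M$ denote moderate numbers which do not depend on $N$. Where all $|f_i|<\tau^2$ we have $|\nabla g|_A\le CX$ and $\Delta_Ag\ge a+X^2/\tau-M\tau$. Hence on that set
$$\Delta_A(\chi^2g)\ \ge\ a\chi^2+\frac{\chi^2X^2}\tau-M\chi X-M\tau\ \ge\ a\chi^2-M\tau .$$
The rest of $\frac34W$ has negligible measure, because $\Phi$ is null, and $\Delta_A(\chi^2g)$ is moderate there. Since $\mu$ is balanced,
$$C\tau^2\ \ge\ \int\Delta_A(\chi^2g)\,d\mu\ \ge\ a\,\mu(\tfrac12W)-M\tau-(\text{a negligible number}).$$
This is false for large $N$. ∎

**Proof of Proposition 6.2.** If the proposition fails, we can take all the $\partial\Omega_j$ above to have type $\le m$. We may also require $\eta_j<r_0(\Omega_j)$.

*Step 1: choice of the submanifold.* Call $f$ *tame* on a window of radius $r$ if $r^\ell|D^\ell f|\le C_\ell$ there for each $\ell\ge0$. A *system* on a window is a map $\Phi=(f_1,\dots,f_c)$ such that

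- each $f_i$ is tame and null,
- $\{\Phi=0\}\subset\partial\Omega$, and
- $\inf|df_1\wedge\dots\wedge df_c|$ is appreciable.

Systems restrict to subwindows, and $\rho$ is a system on $W_0$. Among all windows and systems choose one with $c\le n$ maximal.

We put it in normal form. By Lemma 6.3 c) and a) there is a subwindow $W=B(x_0,r)$ with $|\Phi(x_0)|$ negligible and $r$ smaller than any prescribed power of $\eta$. Put $y=(x-x_0)/r$. Choose orthonormal coordinates $(y',y'')\in\mathbf R^{n-c}\times\mathbf R^c$ with $\ker d\Phi(x_0)=\{y''=0\}$. There is a moderate matrix $T$ such that $T\,d\Phi(x_0)$ is the projection onto the second factor.

If $r$ is small enough, tameness shows that $r^{-1}T\Phi(x_0+ry)-y''$ is $O(\eta)$ in each $C^\ell$-norm on $\{|y|<3\}$. By the implicit function theorem the zero set in $W$ is a graph
$$S=\{y''=\gamma(y')\},\qquad\text{with }\gamma=O(\eta)\text{ in each }C^\ell\text{-norm}.$$
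Moreover $|y''-\gamma(y')|$ is at most a moderate multiple of $|\Phi|$. So $y''-\gamma(y')$ is again a system on $W$, and we rename it $\Phi$.

*Step 2: derivatives of null functions.* Suppose $g=g(y')$ is tame on $W$ and null on a subwindow $W_1$. Then all $y'$-derivatives of $g$ are null on $W_1$. Indeed, if $\partial g/\partial y_i'$ were not null, then by Lemma 6.3 b) the map $(\Phi,g)$ would be a system on a subwindow. This contradicts the maximality of $c$. Higher derivatives follow by induction.

*Step 3: the defect is small on a whole ball.* Let $J$ be the list of first and second derivatives of $\Phi$ with respect to $y$, written in the standard basis of $\mathbf R^n$. It is tame, depends only on $y'$, and takes values in a fixed compact ball. We have $r^2D_\Phi=\Theta\circ J$ for a fixed continuous semialgebraic function $\Theta\ge0$. By Lemma 6.4, $\Theta\circ J$ is null.

The closed semialgebraic set $\{\Theta=0\}$ can be written as $\bigcup_a\bigcap_b\{q_{ab}\ge0\}$ with finitely many polynomials $q_{ab}$ [BCR, Theorem 2.7.2]. Put
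$$\Theta'=\min_a\max_b\max(-q_{ab},0).$$
The functions $\Theta$ and $\Theta'$ have the same zeros. So Łojasiewicz's inequality [BCR, Corollary 2.6.7] gives $N$ such that, on our compact ball,
$$\Theta^N\le C\Theta',\qquad\Theta'^N\le C\Theta.\tag{6.1}$$

Apply Lemma 6.3 b) finitely many times. We reach a subwindow $W_1$, of radius $r_1$, on which each $q_{ab}\circ J$ either is null or has $\inf|q_{ab}\circ J|$ appreciable. Put $R=\eta r_1$.

Fix an integer $\ell$. By Step 2 and Lemma 6.3 c) there is $x_1\in\frac12W_1$ at which the following are all negligible: $\Phi$, $\Theta\circ J$, and the $y'$-derivatives of order $<\ell$ of those $q_{ab}\circ J$ which are null. After a negligible move in the $y''$-direction we may assume $x_1\in S$. By Taylor's theorem, the null $q_{ab}\circ J$ are $O(\eta^\ell)$ on $B(x_1,R)\subset W_1$.

By (6.1), $\Theta'(J(x_1))$ is negligible. So there is an index $a$ for which the negative parts of all $q_{ab}(J(x_1))$ are negligible. For this $a$, those $q_{ab}\circ J$ which are not null must be positive at $x_1$, and hence on all of $W_1$. Therefore $\Theta'\circ J=O(\eta^\ell)$ on $B(x_1,R)$.

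Now apply (6.1), and (5.3) in the variable $y$, and scale back. We obtain
$${\rm def}_xS\le C_\ell\,r^{-1}\eta^{\ell/(2N)}\qquad\text{on }S\cap B(x_1,R).$$
The numbers $r$ and $R$ are appreciable and do not depend on $\ell$. For large $\ell$ the right side is less than $R^m$. Since $S\subset\partial\Omega$ and $R<r_0$, this contradicts Definition 5.2. ∎

## 7. Real Analytic Boundaries.

We use the following properties of globally subanalytic sets and functions [vdDM]. They are stable under first order definitions, and admit subanalytic selections and finite analytic stratifications. On a compact set, if $f,g$ are continuous and subanalytic and $g$ vanishes wherever $f$ does, then $|g|^N\le C|f|$ for some $N$. A continuous subanalytic function on a bounded open set $U$ is $O({\rm dist}(\cdot,\partial U)^{-N})$ for some $N$.

**THEOREM 7.1.** *Suppose $\partial\Omega$ is real analytic. The Dirichlet problem is solvable if and only if $\Omega$ is hyperconvex and $\partial\Omega$ contains no $\mathcal P_+$-minimal submanifold. If $\mathcal P^+$ is standard, the problem is then Hölder solvable.*

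**Proof.** Assume $\partial\Omega$ contains no $\mathcal P_+$-minimal submanifold. By Propositions 2.4, 3.2 and 5.4 a), it suffices to prove that $\omega(\delta)=O(\delta^\epsilon)$ for some $\epsilon>0$. If this fails, construct windows as in §6 with all $\Omega_j=\Omega$.

Consider the non-empty compact subanalytic sets $Z\subset\partial\Omega$, independent of $j$, such that ${\rm dist}_Z$ is null on some window. The boundary itself is one. Choose such a $Z$ of least dimension, with window $W$.

Put $\Phi=\frac12\nabla\,{\rm dist}_Z^2$ where this is defined, so that $|\Phi|={\rm dist}_Z$. Let $U$ be the set of points of $\{d<1\}$ near which ${\rm dist}_Z^2$ is $C^4$ and at which $D_\Phi>0$. It is open and subanalytic.

Near a point of a top-dimensional stratum of $Z$ the map $\Phi$ is smooth, and along $Z$ its differential is the normal projection. By (5.3) such a point lies in $U$ unless the defect of $Z$ vanishes there. No open piece of the stratum is $\mathcal P_+$-minimal. So the compact subanalytic set $Y=Z\setminus U$ is empty or has smaller dimension than $Z$. In either case $\min(1,{\rm dist}_Y)$ is not null on $W$.

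Let $e={\rm dist}(\cdot,\mathbf R^n\setminus U)$. On $\{d\le1\}$ we have
$$\min(1,{\rm dist}_Y)^N\le C({\rm dist}_Z+e).$$
By Hölder's inequality $e$ is not null, so $\inf e$ is appreciable on a subwindow. On $U$, the function $1/D_\Phi$ and the first three derivatives of $\Phi$ are $O(e^{-N})$. Thus on this subwindow $\Phi$ is null with moderate $C^3$-norm, while $\inf D_\Phi$ is appreciable. This contradicts Lemma 6.4. ∎

## 8. The Hessian Equations.

**THEOREM 8.1.** *Let $\mathcal P^+$ be $\mathcal P^+(\sigma_k)$ with $1\le k\le n$, or $\mathcal P^+(G(p,\mathbf R^n))$ with $p\ge n-2$. If $\partial\Omega$ is real analytic, the Dirichlet problem is solvable if and only if $\partial\Omega$ is $\mathcal P^+$-convex. It is then Hölder solvable.*

We need two lemmas. Both use Pawłucki's Puiseux theorem [P]: if $Y(x,t)$ is a bounded subanalytic map defined for small $t>0$, then near each $x$ outside a closed subanalytic set of lower dimension, $Y$ is an analytic function of $(x,t^{1/N})$ up to $t=0$, for some $N$. Such points $x$ will be called generic.

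**LEMMA 8.2.** *Let $Z\subset\mathbf R^n$ be a compact real analytic set of dimension $q\ge1$. Then no open piece of a $q$-dimensional stratum has zero mean curvature.*

**Proof.** Take the strata to be connected, and let $\Sigma$ be the union of the $q$-dimensional strata with zero mean curvature. By analyticity it suffices to show that $\Sigma$ is empty.

Near a generic point of a $(q-1)$-dimensional stratum, choose analytic coordinates $(x,y)$ in which that stratum is $\{y=0\}$. The rest of $Z$ is locally a finite disjoint union of sheets $y=Y(x,t)$, where $t=|y|$ and $Y$ is analytic in $(x,t^{1/N})$. Using a suitable $\pm y_i$ as the parameter $t$ instead, a given sheet becomes a graph $z=g(x,t)$, $t>0$, where $g=O(t)$ is a convergent Puiseux series.

For a sheet of $\Sigma$, ellipticity lets us write the minimal surface system as
$$g_{tt}=\mathcal F(x,t,g,g_x,g_t,g_{xx},g_{xt})$$
with $\mathcal F$ analytic. If $g$ had a least non-integral exponent $\beta>1$, the left side would contain the power $t^{\beta-2}$. But all non-integral exponents on the right are at least $\beta-1$. So $g$ is analytic across $t=0$. Its graph for $t<0$ lies in $Z$ and has zero mean curvature, so it is another sheet of $\Sigma$.

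The sheets of $\Sigma$ thus join in pairs. Hence $\int_\Sigma{\rm div}_\Sigma V=0$ for every Lipschitz vector field $V$ vanishing near a certain compact subanalytic set $E$ of dimension $\le q-2$. The volume of $Z$ in a ball of radius $r$ is $O(r^q)$, and $E$ is covered by $O(r^{2-q})$ such balls. So the volume of $Z$ within distance $r$ of $E$ is $O(r^2)$. A cutoff with gradient $O(1/r)$ therefore allows us to take for $V$ the position vector field. This gives $q\,{\rm vol}(\Sigma)=0$. ∎

Call $\partial\Omega$ *$p$-convex* if it is $\mathcal P^+(G(p,\mathbf R^n))$-convex. It is then $q$-convex for all $q\ge p$.

**LEMMA 8.3.** *If $\partial\Omega$ is real analytic and $p$-convex, $1\le p\le n-1$, then every fibre of its Gauss map has dimension $<p$.*

**Proof.** Suppose a fibre $Z$ has dimension $q\ge p$. No component of $\partial\Omega$ has constant normal, so $q\le n-2$. Near a point of a top stratum we may assume that $\Omega=\{x_n>h\}$, where $h$ is analytic on an open subset of $\mathbf R^{n-1}$, that $Z=\{dh=0\}\subset\mathbf R^{n-1}$, and that $h=0$ on $Z$.

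We first show that $h\ge0$ near a generic point of $Z$. Take analytic coordinates $(x,y)$ on $\mathbf R^{n-1}$ with $Z=\{y=0\}$. Let $X(x,t)\in\mathbf R^{n-1}$ be a subanalytic choice of minimum point of $h(x,\cdot)$ on $\{|y|=t\}$, and put $g=h\circ X$. Near a generic point, $X$ and $g$ are analytic in $(x,t^{1/N})$. Lagrange's condition gives
$$|dh|\le C(|g_t|+|g_x|)\qquad\text{at }X(x,t).$$
In particular $g\not\equiv0$, since $X(x,t)\notin Z$. So near a generic point $g=c(x)t^\beta+\cdots$ with $c\ne0$ and $\beta\ge2$.

Now $dh=O(t^{\beta-1})$ and $X_{tt}=o(1/t)$, while $X_{xt}$ and $X_{xx}$ are bounded. The identity ${\rm Hess}\,h(X_a,X_b)=g_{ab}-dh(X_{ab})$ gives
$${\rm Hess}\,h(X_t,X_t)=\big(c\,\beta(\beta-1)+o(1)\big)t^{\beta-2},$$
and shows that all other entries are $O(t^{\beta-1})$. The vectors $X_t,X_{x_1},\dots,X_{x_q}$ have independent limits as $t\to0$. If $c<0$, their lifts to $\partial\Omega$ would span a $(q+1)$-plane on which ${\rm Hess}\,\rho$ has negative trace. Hence $c>0$, and $h\ge0$ nearby. The zeros of $h$ there are critical points, so they lie in $Z$.

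A small piece of $Z$ is a graph over a $q$-ball. Rescaling and the implicit function theorem give a small minimal graph $D\subset\mathbf R^{n-1}$ with the same boundary. Suppose $s_0=\max_Dh>0$. For $s$ slightly larger than $s_0$, the translate $D+se_n$ lies in $\Omega$, and its boundary stays in a fixed compact subset of $\Omega$.

Let $\psi$ be the smooth exhaustion given by Proposition 3.2 for $G(q,\mathbf R^n)$. It is subharmonic on $D+se_n$ by [HL₁, Theorem 2.2]. So it is bounded there by a negative constant independent of $s$. This is impossible, since $D+s_0e_n$ meets $\partial\Omega$. Thus $h=0$ on $D$. So $D\subset Z$, contradicting Lemma 8.2. ∎

**Proof of Theorem 8.1.** By Proposition 3.2 and Theorem 7.1, we must show that a $\mathcal P^+$-convex real analytic boundary contains no $\mathcal P_+$-minimal submanifold. Suppose $S$ is one.

At $x\in S$ let $H$ be the restriction of ${\rm Hess}\,\rho$ to $T=T_x\partial\Omega$. By (5.1) there is $A\in\mathcal B$ with range in $T_xS$ and $\langle A,H\rangle=0$. This already excludes $k=1$ and $p=n$. Note also that each component of $\partial\Omega$ has a point where $H$ is definite.

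*The case $G(p,\mathbf R^n)$.* The product of all sums of $p$ principal curvatures is analytic on $\partial\Omega$ and vanishes on $S$. It is non-zero where $H$ is definite, so its zero set $Z$ has dimension $\le n-2$. On the other hand $\dim S\ge{\rm rank}\,A\ge p\ge n-2$. Hence $\dim S=\dim Z=p$ and $A=P/p$. So $S$ has zero mean curvature, contradicting Lemma 8.2.

*The case $\sigma_k$.* Put $l=k-1\ge1$. By (3.1), $\kappa\in\partial\Gamma_l$ on $S$, so $\sigma_l(\kappa)=0$ there. As before $\dim S\le n-2$, and $A$ is singular on $T$.

We claim that $HA=0$. Since $H$ minimizes $\langle A,\cdot\rangle$ on its ${\rm O}(T)$-orbit, $A$ and $H$ commute. Take a unit eigenvector $e\in T$ of $H$ with $Ae=0$, and let $\kappa'$ consist of the other eigenvalues of $H$. For $t\ge0$ the form $H+t\,e\otimes e$ lies in $\overline\Gamma_l$ and is orthogonal to $A$, so $\sigma_l$ vanishes on it. Hence
$$\sigma_{l-1}(\kappa')=\sigma_l(\kappa')=0 .$$
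For $l=1$ this is absurd. For $l\ge2$, Rolle's theorem applied to $\prod(t+\kappa_i')$ shows that $\kappa'$ has at most $l-2$ non-zero entries. So $\kappa$ has at most $l-1$, and all its elementary symmetric functions are $\ge0$. Therefore $H\ge0$, and $\langle A,H\rangle=0$ gives the claim.

The projection onto any $k$-plane is interior to $\mathcal P^+$, so ${\rm rank}\,A\ge p:=n-k+1$. By the claim, the differential of the Gauss map restricted to $S$ has a kernel of dimension $\ge p$ everywhere. By the rank theorem some fibre has dimension $\ge p$. But deleting $k-2$ entries of $\kappa\in\overline\Gamma_{k-1}$ leaves a vector in $\overline\Gamma_1$, so $\partial\Omega$ is $p$-convex. This contradicts Lemma 8.3. ∎

## 9. A Counterexample.

**THEOREM 9.1.** *Let $\Omega\subset\mathbf C^2\times\mathbf C^2$ be the domain $(|z|^2+|w|^2+8)^2<36|z|^2$. There is a compact semialgebraic ${\rm U}(4)$-invariant set $G\subset G(4,\mathbf R^8)$ such that $\partial\Omega$ is $\mathcal P^+(G)$-convex but the Dirichlet problem is not solvable.*

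**Proof.** The domain is the tube of radius $1$ about the sphere of radius $3$ in the first factor. Its boundary points are $3u+\nu$, where
$$\nu=-\cos\theta\,u+\sin\theta\,f,\qquad0\le\theta\le\pi,$$
and $u$, $f$ are unit vectors in the first and second factors. Complete $u$ to a unitary basis $u,u'$ of the first factor. The principal curvatures are $-\cos\theta/(3-\cos\theta)$ on ${\rm span}_{\mathbf R}(iu,u',iu')$, and $1$ in the remaining directions. So for a tangential 4-plane $\xi$ with projection $P$,
$$\frac{3-\cos\theta}3\,{\rm tr}_\xi{\rm Hess}\,\rho=4-\tfrac43\cos\theta-|P(iu)|^2-|Pu'|^2-|P(iu')|^2.\tag{9.1}$$

For $0\le\beta\le\pi/6$ put
$$M(\beta)=\max_{0\le\theta\le\pi}\big[\cos^2\big((\beta-\theta)_+\big)+\tfrac43\cos\theta\big],\qquad c=3-M(\beta)\in[\tfrac23,\tfrac{11}{12}].$$
The bracket is strictly concave on $[0,\beta]$ and strictly decreasing on $[\beta,\pi]$. So it has a unique maximum point $\theta(\beta)\in[0,\beta]$, which depends continuously on $\beta$. Its derivative at $\theta=0$ is $\sin2\beta$, so $\theta(\beta)>0$ for $\beta>0$.

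Let $G$ consist of the planes
$$\xi={\rm span}_{\mathbf R}\big(e_1,\ \ \sin\beta\,ie_1+\cos\beta\,e_2,\ \ e_3,\ \ c\,ie_3+\sqrt{1-c^2}\,e_4\big),$$
where $0\le\beta\le\pi/6$ and $e_1,\dots,e_4$ is any unitary basis. This set is compact, semialgebraic and ${\rm U}(4)$-invariant.

The principal angles between $\xi$ and $i\xi$ have cosines $\sin\beta,\sin\beta,c,c$, and $\sin\beta<c$. This has two consequences. First,
$$|Pu'|^2+|P(iu')|^2\le1+c,$$
with equality for a suitable unit vector $u'\in{\rm span}_{\mathbf C}(e_3,e_4)$. Second, if $\nu\perp\xi$, then $i\nu$ makes an angle $\ge\beta$ with $\xi$. The angle between $i\nu$ and $-iu$ is $\theta$, so $|P(iu)|\le\cos((\beta-\theta)_+)$. Thus (9.1) is at least $3-M(\beta)-c=0$, and $\partial\Omega$ is $\mathcal P^+(G)$-convex.

Now let $\beta>0$ and $\theta=\theta(\beta)$. Take $u'$ as in the equality case above, and define $\nu$ and $u$ by
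$$i\nu=\cos\beta\,e_1+\sin\beta\,ie_2,\qquad-iu=\cos(\beta-\theta)\,e_1+\sin(\beta-\theta)\,ie_2 .$$
Then $\nu\perp\xi$ and $|P(iu)|=\cos(\beta-\theta)$, so the right side of (9.1) vanishes. The vectors $u$, $u'$ and $f=(\nu+\cos\theta\,u)/\sin\theta$ are hermitian orthonormal. A unitary map therefore carries this configuration to any given boundary point with parameter $\theta$.

Hence the non-empty open subset $\{0<\theta<\theta(\pi/6)\}$ of $\partial\Omega$ is $\mathcal P_+(G)$-minimal. By Theorem 7.1 the Dirichlet problem is not solvable. ∎
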